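\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title[A short proof of small mass scattering]
{Defocusing-focusing mass-subcritical NLS: a short proof of small mass scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bellazzini, Forcella, and Georgiev on small mass $L^2$-scattering for the NLS equation with two competing mass-subcritical powers, with the same explicit threshold. A single monotonicity formula shows that the pseudo-conformal energy is integrable in time, and integrability gives the Cauchy property directly. The proof uses no minimizers, weak limits, or decay rates. In an appendix, the same method yields $H^1$-scattering up to a strictly larger mass.
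\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of the solutions $\psi:\R\times\R^d\to\mathbb C$, $d\geq1$, of
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t\psi+\Delta\psi=|\psi|^{q-1}\psi-|\psi|^{p-1}\psi,\\
\psi(0)=\psi_0\in\Sigma,
\end{cases}
\qquad 1+\frac2d<q<p<1+\frac4d,
\end{equation}
where $\Sigma=\{u\in H^1(\R^d):|x|u\in L^2(\R^d)\}$. We set
\[
a=\frac{d(q-1)}2,\qquad b=\frac{d(p-1)}2,\qquad \delta(q)=2-a,\qquad \delta(p)=2-b.
\]
The assumption on the powers then reads $1<a<b<2$: both are short-range and mass-subcritical. Solutions are global, and they conserve the $L^2$-norm and the energy
\[
E(u)=\frac12\|\nabla u\|_2^2+\frac1{q+1}\|u\|_{q+1}^{q+1}-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\]
Their variance is governed by the Pohozaev functional
\[
G(u)=\|\nabla u\|_2^2+\frac a{q+1}\|u\|_{q+1}^{q+1}-\frac b{p+1}\|u\|_{p+1}^{p+1},
\]
see Proposition \ref{prop:wp}.

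\subsection{Aim of the paper}
Bellazzini, Forcella, and Georgiev \cite{BFG} proved that every solution of \eqref{NLS} with small mass scatters in $L^2$, however large its $\Sigma$-norm is. Our aim is to give a simpler proof of their result in its full quantitative form.

To state it, let $S_\rho=\{u\in H^1:\|u\|_2=\rho\}$ and, for $\alpha,\beta,\gamma>0$,
\[
E^{\alpha,\beta,\gamma}(u)=\alpha\|\nabla u\|_2^2+\beta\|u\|_{q+1}^{q+1}-\gamma\|u\|_{p+1}^{p+1}.
\]
As in \cite{BFG}, the \emph{threshold mass} of this functional is the number $\rho_0=\rho_0(\alpha,\beta,\gamma)$ determined by
\begin{equation}\label{threshold}
\inf_{S_\rho}E^{\alpha,\beta,\gamma}=0\quad\text{if }0<\rho\leq\rho_0,
\qquad
\inf_{S_\rho}E^{\alpha,\beta,\gamma}<0\quad\text{if }\rho>\rho_0.
\end{equation}
Its existence is part of Lemma \ref{lem:coercive}. We write $\rho_{0,E}$ and $\rho_{0,SW}$ for the threshold masses of $E$ and $G$, and $U(t)=e^{it\Delta}$. The following is \cite[Theorems 1 and 4]{BFG}.

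\begin{thm}\label{thm:main}
Let $d\geq1$ and $1+\frac2d<q<p<1+\frac4d$. The mass
\begin{equation}\label{rhostar}
\rho^\star=\rho_0\left(\frac12,\frac{(1-\delta(q))(1-\delta(p))^{-\frac{\delta(q)}{\delta(p)}}}{q+1},\frac1{p+1}\right)
\end{equation}
satisfies $0<\rho^\star<\rho_{0,E}$. If $\psi_0\in\Sigma$ and $\|\psi_0\|_2<\rho^\star$, then there are $\psi_\pm\in L^2$ such that the solution of \eqref{NLS} obeys
\[
\lim_{t\to\pm\infty}\|\psi(t)-U(t)\psi_\pm\|_2=0.
\]
\end{thm}

Let us place this statement in the literature. For a single defocusing short-range power, $L^2$-scattering of all data in $\Sigma$ is due to Tsutsumi and Yajima \cite{TY}. Burq, Georgiev, Tzvetkov, and Visciglia \cite{BGTV} showed that the convergence holds in $H^1$. For long-range powers scattering fails, by the works of Strauss \cite{Strauss} and Barab \cite{Barab}. A single focusing mass-subcritical power has standing waves of every mass, and the small data theory requires weighted norms to be small, see Cazenave and Weissler \cite{CW}. Results in weighted spaces for sums of powers were recently obtained in \cite{BFGV}.

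For \eqref{NLS}, the number $\rho_{0,E}$ is also the least mass at which $E$ has a constrained minimizer, see Jeanjean and Lu \cite{JL} and \cite{BFG}. We neither use nor reprove this fact. For $d\geq3$, Bellazzini and Majer \cite{BM} constructed standing waves of mass below $\rho_{0,E}$, and they list the sharp scattering threshold as an open problem.

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BFG}, which has three stages. First, minimizers are constructed by concentration-compactness, and they are used to establish positivity, monotonicity, and continuity properties of the thresholds. Next, a family of modified energies $E_A$, $\delta(q)<A<1$, gives pointwise-in-time rates below a mass $\rho_1(A)$. Finally, the scheme of \cite{TY} upgrades a limit in $H^{-2}$ to a weak and then a strong limit in $L^2$, and $\rho_1(A)$ is optimized as $A\to1^-$.

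We now describe our argument. Put
\begin{equation}\label{def:vD}
v(t,x)=e^{-\frac{i|x|^2}{4t}}\psi(t,x),\qquad
D(u)=\|\nabla u\|_2^2+\|u\|_{q+1}^{q+1}+\|u\|_{p+1}^{p+1},
\end{equation}
and $R=G-E$. The virial identity gives
\[
\frac d{dt}\big(tE(v(t))\big)=-R(v(t)),
\]
and $\rho^\star$ is exactly the threshold mass of $R$. This corresponds to the endpoint $A=1$. There the sign of $R$ only gives the rate $D(v(t))=O(1/t)$, which is just too weak for the scheme of \cite{TY}. We therefore keep the term $R$ instead of discarding it, and make two observations.
\begin{itemize}
\item Comparing $u$ with a constant multiple of itself shows that $R\gtrsim D$ at any mass below $\rho^\star$. Hence $\int_1^\infty D(v(t))\,dt<\infty$.
\item This integral bound alone implies scattering, by the Cauchy estimate \eqref{cauchy}.
\end{itemize}
The first observation replaces the first two stages above, and the second replaces the third.

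\begin{remark}
The idea of obtaining the sign of the pseudo-conformal correction from a threshold mass belongs to \cite{BFG}. Lemma \ref{lem:scaling}, which serves only to identify and compare the constants, is a version of the computations in the appendix of that paper. Testing the transformed equation against the solution at a frozen time is an idea of \cite{TY}. The results we use without proof are the Gagliardo--Nirenberg inequality and the classical Proposition \ref{prop:wp}.
\end{remark}

\begin{remark}
It is asked in \cite{BFG} whether $\rho^\star$ is optimal. It is not: in Appendix \ref{app} we obtain scattering, even in $H^1$, for all masses below $\rho_{0,SW}>\rho^\star$. The proof of Theorem \ref{thm:main} does not depend on the appendix.
\end{remark}

\subsection{Notations}
All function spaces are over $\R^d$, and $\|\cdot\|_r$ is the norm of $L^r$. The bracket $\langle f,g\rangle=\int f\bar g$ also denotes the duality between $H^{-1}$ and $H^1$. Constants implicit in $\lesssim$ may depend on the parameters and on the mass, but never on time. For $r\geq2$ with $(d-2)r<2d$, the Gagliardo--Nirenberg inequality is
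\begin{equation}\label{GN}
\|u\|_r^r\leq C_{d,r}\|u\|_2^{r-\frac{d(r-2)}2}\|\nabla u\|_2^{\frac{d(r-2)}2},\qquad u\in H^1.
\end{equation}

\section{The threshold masses}

We first show that the threshold exists, and that the functional is coercive below it.

\begin{lemma}\label{lem:coercive}
Let $F=E^{\alpha,\beta,\gamma}$ with $\alpha,\beta,\gamma>0$. The number
\[
\rho_0=\inf\{\|u\|_2: u\in H^1,\ F(u)<0\}
\]
lies in $(0,\infty)$ and satisfies \eqref{threshold}. If $0<\rho<\rho_0$, then $D(u)\lesssim F(u)$ for all $u\in S_\rho$.
\end{lemma}

\begin{proof}
Since $q+1<p+1<2+\frac4d$, we have $\gamma z^{p+1}\leq\beta z^{q+1}+Cz^{2+4/d}$ for all $z\geq0$. By \eqref{GN}, $F(u)\geq(\alpha-C'\|u\|_2^{4/d})\|\nabla u\|_2^2$, and so $\rho_0>0$.

For $\mu\geq1$ we have $\mu^2\leq\mu^{q+1}$, and therefore
\begin{equation}\label{multiple}
\mu^{-(q+1)}F(\mu u)\leq F(u)-(\mu^{p-q}-1)\gamma\|u\|_{p+1}^{p+1}.
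\end{equation}
Taking $\mu$ large shows that $\rho_0<\infty$. Also, $F(u)<0$ implies $F(\mu u)<0$ for all $\mu\geq1$, which gives the second half of \eqref{threshold}. By definition and continuity, $F(u)\geq0$ when $\|u\|_2\leq\rho_0$. As $F(\lambda^{d/2}u(\lambda\,\cdot))\to0$ for $\lambda\to0^+$, the first half follows.

Finally, let $u\in S_\rho$ with $\rho<\rho_0$, and take $\mu=\rho_0/\rho>1$. The left-hand side of \eqref{multiple} is non-negative, so $\|u\|_{p+1}^{p+1}\lesssim F(u)$. Then also
\[
\alpha\|\nabla u\|_2^2+\beta\|u\|_{q+1}^{q+1}=F(u)+\gamma\|u\|_{p+1}^{p+1}\lesssim F(u).\qedhere
\]
\end{proof}

Next we compute the threshold of
\[
R(u)=G(u)-E(u)=\frac12\|\nabla u\|_2^2+\frac{1-\delta(q)}{q+1}\|u\|_{q+1}^{q+1}-\frac{1-\delta(p)}{p+1}\|u\|_{p+1}^{p+1}.
\]

\begin{lemma}\label{lem:scaling}
The threshold mass of $R$ is $\rho^\star$, and $0<\rho^\star<\rho_{0,SW}<\rho_{0,E}$.
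\end{lemma}

\begin{proof}
Since $(p-1)\delta(q)-(q-1)\delta(p)=2(p-q)$, the equations
$\beta\mu^{q-1}\lambda^{-\delta(q)}=\alpha=\gamma\mu^{p-1}\lambda^{-\delta(p)}$
have a solution $\lambda,\mu>0$, with
\[
\mu^{2(p-q)}=(\beta/\alpha)^{\delta(p)}(\gamma/\alpha)^{-\delta(q)}.
\]
For this choice $E^{\alpha,\beta,\gamma}(\mu\lambda^{d/2}u(\lambda\,\cdot))=\alpha\mu^2\lambda^2E^{1,1,1}(u)$, whence $\rho_0(\alpha,\beta,\gamma)=\mu\,\rho_0(1,1,1)$. Let
\[
\kappa(\theta)=(1-\theta\delta(q))^{\delta(p)}(1-\theta\delta(p))^{-\delta(q)}.
\]
By the formula for $\mu$, the ratio $(\rho_0/\rho_{0,E})^{2(p-q)}$ equals $\kappa(1)$ both for $R$ and for the coefficients in \eqref{rhostar}, and it equals $\kappa(1/2)$ for $G$. It remains to note that $\kappa(0)=1$ and that, as $0<\delta(p)<\delta(q)<1$,
\[
(\log\kappa)'(\theta)=\frac{\delta(p)\delta(q)}{1-\theta\delta(p)}-\frac{\delta(p)\delta(q)}{1-\theta\delta(q)}<0,\qquad 0<\theta\leq1.\qedhere
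\]
\end{proof}

\section{Scattering below the threshold}

We start from the standard Cauchy theory and Glassey's virial identity \cite{Glassey}. For both, see \cite[Chapters 4 and 6]{Caz}, in particular Proposition 6.5.1 there.

\begin{prop}\label{prop:wp}
For every $\psi_0\in\Sigma$, problem \eqref{NLS} has a unique solution $\psi\in C(\R;\Sigma)\cap C^1(\R;H^{-1})$. The quantities $\|\psi(t)\|_2$ and $E(\psi(t))$ are constant. The variance $V(t)=\||x|\psi(t)\|_2^2$ is of class $C^2$, and
\[
V'(t)=4\Ima\int\bar\psi\,x\cdot\nabla\psi\,dx,\qquad V''(t)=8G(\psi(t)).
\]
\end{prop}

In what follows $\psi$ is such a solution, and $v\in C((0,\infty);\Sigma)$ is given by \eqref{def:vD}.

\subsection{The pseudo-conformal energy}
The next identity is a form of the pseudo-conformal law of Ginibre and Velo \cite{GV}.

\begin{lemma}\label{lem:law}
For $t>0$,
\begin{equation}\label{law}
\frac d{dt}\big(tE(v(t))\big)=-R(v(t)).
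\end{equation}
\end{lemma}

\begin{proof}
We have $|v|=|\psi|$ and $|\nabla v|=|\nabla\psi-\frac{ix}{2t}\psi|$. Expanding the square,
\[
E(v)-E(\psi)=R(v)-R(\psi)=\frac V{8t^2}-\frac{V'}{8t}=:k.
\]
Now $(tk)'=-k-V''/8=-k-G(\psi)$. Since $E(\psi)$ is constant, we get $(tE(v))'=E(\psi)-G(\psi)-k=-R(v)$.
\end{proof}

\subsection{A scattering criterion}
The following statement holds for any mass.

\begin{prop}\label{prop:criterion}
If $h(t):=D(v(t))$ is integrable on $(1,\infty)$, then $U(-t)\psi(t)$ converges in $L^2$ as $t\to+\infty$.
\end{prop}

\begin{proof}
Let $\varphi(t,\xi)=t^{d/2}v(t,t\xi)$, that is, $\psi(t,x)=t^{-d/2}e^{\frac{i|x|^2}{4t}}\varphi(t,x/t)$. Inserting this expression in the kernel formula for $U(-t)$ gives
\begin{equation}\label{factor}
U(-t)\psi(t)=e^{-\frac{i|x|^2}{4t}}\mathcal F\varphi(t),\qquad
\mathcal Ff(x)=(-4\pi i)^{-d/2}\int e^{\frac i2x\cdot\xi}f(\xi)\,d\xi.
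\end{equation}
The operator $\mathcal F$ is unitary on $L^2$, and multiplication by $e^{-i|x|^2/4t}$ tends strongly to the identity. So it suffices to show that $\varphi(t)$ is Cauchy in $L^2$.

By the chain rule, \eqref{NLS} becomes, in the sense of distributions,
\begin{equation}\label{eq:phi}
i\partial_t\varphi=-t^{-2}\Delta\varphi+t^{-a}|\varphi|^{q-1}\varphi-t^{-b}|\varphi|^{p-1}\varphi.
\end{equation}
As $\varphi\in C([1,\infty);H^1)$, the equation shows that $\varphi\in C^1([1,\infty);H^{-1})$. For $f\in H^1$ put
\[
D_t(f)=t^{-2}\|\nabla f\|_2^2+t^{-a}\|f\|_{q+1}^{q+1}+t^{-b}\|f\|_{p+1}^{p+1},
\]
so that $D_t(\varphi(t))=h(t)$. We pair \eqref{eq:phi} with $f$, and use $y^mz\leq y^{m+1}+z^{m+1}$ for $y,z\geq0$ and $m=1,q,p$. This gives
\[
|\langle\partial_t\varphi(t),f\rangle|\leq h(t)+D_t(f).
\]
Moreover, $\int_s^\infty D_\sigma(f)\,d\sigma\leq\frac s{a-1}D_s(f)$, because $1<a<b<2$. Now let $t\geq s\geq1$ and $f=\varphi(s)$. Since $\|\varphi(t)\|_2=\|\varphi(s)\|_2$,
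\begin{equation}\label{cauchy}
\frac12\|\varphi(t)-\varphi(s)\|_2^2
=-\Rea\int_s^t\langle\partial_\sigma\varphi(\sigma),\varphi(s)\rangle\,d\sigma
\leq\int_s^\infty h(\sigma)\,d\sigma+\frac{s\,h(s)}{a-1}.
\end{equation}
As $h$ is integrable and $1/s$ is not, $\liminf_{s\to\infty}s\,h(s)=0$. Hence for every $\varepsilon>0$ there is an $s$ such that $\|\varphi(t)-\varphi(s)\|_2\leq\varepsilon$ for all $t\geq s$. This is the Cauchy property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The inequalities $0<\rho^\star<\rho_{0,E}$ are in Lemma \ref{lem:scaling}. The case $\psi_0=0$ is trivial, so let $0<\rho=\|\psi_0\|_2<\rho^\star$. Then $v(t)\in S_\rho$ for all $t>0$, and Lemmas \ref{lem:coercive} and \ref{lem:scaling} give $D(v(t))\lesssim R(v(t))$ and $E(v(t))\geq0$. By \eqref{law}, for every $T>1$,
\begin{equation}\label{integrable}
\int_1^TD(v(t))\,dt\lesssim\int_1^TR(v(t))\,dt=E(v(1))-TE(v(T))\leq E(v(1)).
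\end{equation}
By Proposition \ref{prop:criterion}, $U(-t)\psi(t)$ has a limit $\psi_+$ in $L^2$. Since $U(t)$ is unitary, $\|\psi(t)-U(t)\psi_+\|_2\to0$ as $t\to+\infty$. For $t\to-\infty$, apply this to the solution $\overline{\psi(-t)}$, which has the same mass. \qed

\appendix
\section{A larger mass and a stronger topology}\label{app}

The same two formulas, \eqref{law} and \eqref{cauchy}, give more than Theorem \ref{thm:main}. In passing from $L^2$ to $H^1$ we follow the idea of \cite{BGTV}, which is to control the second moment of $|\psi|^2$ where $|x|/t$ is large.

\begin{thm}
Let $d\geq1$ and $1+\frac2d<q<p<1+\frac4d$. If $\psi_0\in\Sigma$ and $\|\psi_0\|_2<\rho_{0,SW}$, then $U(-t)\psi(t)$ converges in $H^1$ as $t\to\pm\infty$.
\end{thm}

\begin{proof}
It is enough to treat $\psi_0\neq0$ and $t\to+\infty$. We keep the notation of Proposition \ref{prop:criterion} and of its proof.

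\emph{Convergence in $L^2$.} By Lemmas \ref{lem:coercive} and \ref{lem:scaling}, both $E(v(t))$ and $G(v(t))$ are comparable to $h(t)$. So \eqref{law} gives, for some $c>0$,
\[
t\frac d{dt}E(v)=-G(v)\leq-cE(v).
\]
Thus $t^cE(v(t))$ is non-increasing, and $h(t)\to0$. Fix $r>2+\frac4d$ with $(d-2)r<2d$. For every $\varepsilon>0$ we have $z^{p+1}\leq\varepsilon z^{q+1}+C_\varepsilon z^r$ for $z\geq0$, and \eqref{GN} yields
\[
\|v\|_{p+1}^{p+1}\leq\varepsilon h+C_\varepsilon'\,h^{\frac{d(r-2)}4}.
\]
The last exponent exceeds $1$, so $\|v(t)\|_{p+1}^{p+1}=o(h(t))$. Consequently $h(t)\lesssim R(v(t))$ for $t\geq t_0$, with $t_0$ large. Integrating from $t_0$ as in \eqref{integrable}, we find that $h$ is integrable. By \eqref{cauchy}, $\varphi(t)$ converges in $L^2$, and so does $U(-t)\psi(t)$.

\emph{Convergence of the gradient.} From \eqref{factor},
\[
\nabla U(-t)\psi(t)=e^{-\frac{i|x|^2}{4t}}\mathcal F\Big(\frac i2\,\xi\varphi(t)+\frac1t\nabla\varphi(t)\Big).
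\]
Since $t^{-1}\|\nabla\varphi(t)\|_2\leq h(t)^{1/2}\to0$, it remains to show that $\xi\varphi(t)$ is Cauchy in $L^2$. Let $\chi=\min\{(|\xi|-L)_+,n\}$ with $L,n>0$. This function is bounded and $|\nabla\chi|\leq1$, so \eqref{eq:phi} gives
\[
\frac d{dt}\|\chi\varphi\|_2^2=\frac4{t^2}\Ima\int\chi\bar\varphi\,\nabla\chi\cdot\nabla\varphi\,d\xi
\leq\frac{4h(t)^{1/2}}t\|\chi\varphi\|_2.
\]
Integrating and letting $n\to\infty$, we obtain for $t\geq s\geq1$
\[
\|(|\xi|-L)_+\varphi(t)\|_2\leq\|(|\xi|-L)_+\varphi(s)\|_2+2\int_s^\infty\frac{h(\sigma)^{1/2}}\sigma\,d\sigma.
\]
The integral converges by the Cauchy--Schwarz inequality. Given $\varepsilon>0$, choose first $s$ and then $L$ so that the right-hand side is at most $\varepsilon$. As $|\xi|\leq L+(|\xi|-L)_+$,
\[
\||\xi|(\varphi(t)-\varphi(t'))\|_2\leq L\|\varphi(t)-\varphi(t')\|_2+2\varepsilon,\qquad t,t'\geq s.
\]
The first term on the right tends to zero as $t,t'\to\infty$, which completes the proof.
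\end{proof}

We do not claim that $\rho_{0,SW}$ is the sharp scattering threshold.

\end{document}
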